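# Twisting geodesic fields in nonpositive curvature and Blair's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Blair's conjecture for closed manifolds in all dimensions: a closed contact metric manifold of nonpositive sectional curvature is flat and three-dimensional. The same conclusion holds for any closed nonpositively curved manifold carrying a geodesic unit vector field orthogonal to a contact structure. We also show that the local form of the conjecture fails in every dimension.

## 1. Introduction

Let $\alpha$ be a contact form on $M^{2n+1}$, $n\ge1$, with Reeb field $X$. A metric $g$ is *associated* to $\alpha$ if $\alpha=g(X,\cdot)$ and $d\alpha=2g(I\cdot,\cdot)$ on $\ker\alpha$ for an orthogonal complex structure $I$. The flat metric on $T^3$ is associated to $\cos 2z\,dx+\sin 2z\,dy$. Blair conjectured that flat three-dimensional metrics are the only associated metrics of nonpositive sectional curvature (see [4, 5, 10]).

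**Previous results.**

- In dimension at least five, an associated metric cannot be flat (Blair [3]) or have constant negative curvature (Olszak [12]).
- On closed manifolds, *strictly* negative curvature is excluded by Zeghib's theorem on geodesic foliations [14].
- Lotta [11] proved the homogeneous case.
- Krouglov [10] proved the conjecture for closed 3-manifolds whose contact plane bundle is not a sum of two line bundles. He also gave a local counterexample in dimension three.

To my knowledge, the closed case was open in every dimension. We prove a stronger statement, in which $g$ need not be compatible with $d\alpha$. All manifolds, metrics and given vector fields are smooth.

**Theorem A.** *Let $(M^{2n+1},g)$ be closed and connected, with $\sec\le0$. Let $X$ be a unit vector field such that $\nabla_XX=0$ and $\alpha=g(X,\cdot)$ is a contact form. Then $n=1$ and $g$ is flat. In suitable Euclidean coordinates on the universal cover,*
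$$X=(\cos\theta(z),\sin\theta(z),0),\qquad \theta'\ne0 .$$

A unit field satisfies $i_Xd\alpha=g(\nabla_XX,\cdot)$, so the Reeb field of an associated metric is geodesic. Hence:

**Corollary.** *Blair's conjecture holds for all closed manifolds.*

Some global hypothesis is necessary. The following extends Krouglov's example to all $n$.

**Theorem B.** *For every $n\geq 1$, the standard contact form on a neighbourhood of $0\in\mathbb R^{2n+1}$ has an associated metric of strictly negative sectional curvature.*

The complete noncompact case is not decided here.

**Method.** The setting resembles that of Aazami and Maschler [1], where the *twist* of a congruence $\mathbf k$ makes $d(f\mathbf k^\flat)$ symplectic, and its *shear* governs the existence of a compatible integrable structure. Our hypothesis says that their form $d(e^t\mathbf k^\flat)$ is symplectic for the null geodesic field $\mathbf k=\partial_t+X$ on $(\mathbb R\times M,-dt^2+g)$. In [1], vanishing shear gives a complex structure. Here twist and curvature force the shear to be nondegenerate, and this gives real Lagrangian foliations instead (§3). These foliations exclude orbits of rank one (§4). The remaining orbits lie in flats along which $X$ rotates (§§5–6), and for $n\ge2$ the rotation produces too many focal points (§7).

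We borrow the monotone quadratic forms of Lewowicz and Wojtkowski, Ważewski's retraction principle, and recurrence arguments of Ballmann–Brin–Eberlein and Knieper. Section 4 is in the spirit of [14].

## 2. Notation and standard facts

We work on the universal cover $N$, with deck group $\Gamma$ and compactification $\bar N=N\cup\partial N$. Constants $C$ are uniform, by compactness of $M$. Let $\varphi_t$ be the flow of $X$, and put
$$D=X^\perp,\quad \omega=d\alpha,\quad A=\nabla X,\quad T=A-A^*,\quad Q(v)=\langle Av,v\rangle .$$
Then $AX=A^*X=0$ and $\omega(v,w)=\langle Tv,w\rangle$. The twist $T$ is invertible on $D$. We call $Q$ the shear, without removing its trace.

The flow preserves $\alpha$, $\omega$ and the volume $\mu=\alpha\wedge\omega^n$. So almost every $x$ is *recurrent*: $h_k\varphi_{t_k}x\to x$ for some $t_k\to+\infty$ and $h_k\in\Gamma$. Each field $v(t)=d\varphi_tv$ is a Jacobi field with $v'=Av$. We call these Jacobi fields *adapted*.

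We use the following facts about $N$ [2, 6, 9].

**(F1)** The norm of a Jacobi field is convex, and a Jacobi field bounded on $\mathbb R$ is parallel. The inner product of a Jacobi field with a parallel Jacobi field is affine in $t$. If a field $J$ along a flat is Jacobi along every line, then $|J|$ is convex on the flat. If it is bounded along a ray, it is nonincreasing along all lines with that direction, and the set of such directions is closed.

**(F2)** Flats at finite Hausdorff distance are called parallel. The union of the flats parallel to $F$ is a closed convex set isometric to $F\times\Lambda$. In particular, parallel lines bound a flat strip.

**(F3)** If a ray $\gamma$ ends at $b$ and $c\in\partial N$, then $\angle_{\gamma(t)}(b,c)$ is nondecreasing, with limit $\angle(b,c)=\sup_x\angle_x(b,c)$. If this angle equals a constant in $(0,\pi)$ along a whole line, the line bounds a flat half-plane.

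**(F4)** The unit field $V_b$ pointing to $b\in\partial N$ is a $C^1$ gradient, and $\nabla V_b$ is jointly continuous in the point and in $b$.

**(F5)** A line has *rank one* if it has no nonzero perpendicular parallel Jacobi field. Its two endpoints then have neighbourhoods in $\bar N$ such that all geodesics from one neighbourhood to the other meet a fixed compact set [2, Lemma III.3.1].

## 3. Shear and twist

Let $E^s_x$ and $E^u_x$ be the spaces of $v\in D_x$ for which $|v(t)|$ is bounded for $t\ge0$ and for $t\le0$, respectively.

**Lemma 1.** *On $D$, the form $Q$ is nondegenerate of signature $(n,n)$. The spaces $E^s$ and $E^u$ form continuous Lagrangian subbundles of $D$.*

*Proof.* The forms $q_t(v)=Q(v(t))=\frac12\frac d{dt}|v(t)|^2$ on $D_x$ satisfy
$$\dot q_t(v)=|Av(t)|^2-\langle R(v(t),X)X,v(t)\rangle\ge|Av(t)|^2. \tag{1}$$
So the positive index of $Q$ is nondecreasing along orbits.

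Suppose $q_0$ is degenerate. For $v\ne0$ in its null space, $2Av=Tv\ne0$, so $\dot q_0$ is positive definite there. For small $t>0$, the forms $q_{\pm t}$ are therefore nondegenerate, and $q_t$ has the larger positive index. The same holds on nearby orbits. Thus no point near $\varphi_{-t}x$ is recurrent, a contradiction. Hence $Q$ has a constant signature $(n_+,n_-)$ with $n_++n_-=2n$.

By convexity, $E^s_x=\{v:q_t(v)\le0\text{ for all }t\}$. For each $t$, choose an $n_-$-dimensional subspace on which $q_t\le0$. Any limit of these as $t\to\infty$ lies in $E^s_x$. So $\dim E^s_x\ge n_-$, and likewise $\dim E^u_x\ge n_+$.

For $v\in E^s_x$, (1) gives $\int_0^\infty|Av(t)|^2dt<\infty$. So for $v,w\in E_x^s$ the constant
$$\omega(v,w)=\langle Av(t),w(t)\rangle-\langle v(t),Aw(t)\rangle$$
is square integrable on $[0,\infty)$, and hence zero. Thus $E^s_x$ is isotropic, and so is $E^u_x$. All four dimensions therefore equal $n$. Finally, $E^s$ and $E^u$ are closed in $D$ and have constant rank, so they are continuous. ∎

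For $b\in\partial N$, let $Z_b=\{X=V_b\}$. This is the union of the orbits ending at $b$, and it is closed.

**Lemma 2.** *Each nonempty $Z_b$ is a $C^1$ submanifold with tangent bundle $\mathcal E=\mathbb RX\oplus E^s$. There are $\delta,C_0>0$, independent of $b$, such that*
$$d(y,Z_b)<\delta\ \Longrightarrow\ d(y,Z_b)\le C_0|X-V_b|(y). \tag{2}$$

*Proof.* A $C^1$ curve tangent to $\mathcal E$ has bounded length under the forward flow. So if it meets $Z_b$, it lies in $Z_b$.

Fix $x\in Z_b$ and put $Y=X-V_b$. By Peano's theorem, such curves leave $x$ in every direction of $\mathcal E_x$. Hence $\nabla Y$ vanishes on $\mathcal E_x$. Since $\nabla V_b$ is symmetric, for $w\in E^s_x$ and any $v\in T_xN$ we get
$$\langle\nabla_vY,w\rangle=\langle\nabla_vY,w\rangle-\langle\nabla_wY,v\rangle=\omega(v,w).$$

Define $f(y)\in E^s_x$ by parallel translating $Y(y)$ radially to $x$ and projecting orthogonally. Then $df_x$ is onto, with kernel $\mathcal E_x$. By (F4) and cocompactness, the implicit function theorem applies with uniform constants. So in a normal coordinate box of uniform size, $f^{-1}(0)$ is a $C^1$ graph over a ball in $\mathcal E_x$, and $d(y,f^{-1}(0))\le C_0|f(y)|$ on a smaller uniform ball.

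The graph contains the part of $Z_b$ in the box. Conversely, if the box is small, Peano's theorem lifts each radius of the ball to a curve in the box that starts at $x$ and is tangent to $\mathcal E$. These curves lie in $Z_b$, so they fill the graph. ∎

**Lemma 3.** *There are $\varepsilon_0,C_1>0$ with the following property. If $|\sigma'-X|\le\varepsilon$ along a geodesic line $\sigma$, where $0<\varepsilon\le\varepsilon_0$, then some orbit is parallel to $\sigma$, with the same orientation and at distance at most $C_1\varepsilon$.*

*Proof.* For small $\varepsilon_0$, the eigenvalues of $Q$ on $\sigma'^\perp$ have absolute value at least a uniform $c>0$. Let $D^+$ be the sum of the positive eigenspaces. Trivialise this bundle along $\sigma$, and write $v^+$ for the orthogonal projection to it.

The function $\rho=d(\cdot,\sigma)$ is convex. At $\exp v$, where $v\perp\sigma'$ and $|v|=r\le 1$, Taylor's formula gives
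$$|X\rho-Q(v)/r|\le\varepsilon+Cr^2 .$$
Take $r=4\varepsilon/c$. For small $\varepsilon_0$ the right side is at most $cr/2$. So on $\{\rho=r\}$ we have $X\rho>0$ when $v\in D^+$, and $X\rho<0$ when $v^+=0$.

Let $\Delta=\exp\{v\in D^+_{\sigma(t_0)}:|v|\le r\}$. Suppose every forward orbit from $\Delta$ leaves the tube $\{\rho\le r\}$. By convexity, each meets $\{\rho=r\}$ at exactly one time $t\ge0$, and $X\rho>0$ there. The exit point thus depends continuously on the initial point, and equals it on $\partial\Delta$. Taking $rv^+/|v^+|$ at the exit point retracts $\Delta$ onto $\partial\Delta$, which is impossible.

So some forward orbit from $\Delta$ stays in the tube. Its projection to $\sigma$ moves forward with speed close to $1$. Letting $t_0\to-\infty$, we obtain a limit orbit that stays in the tube for all time. ∎

## 4. No orbit has rank one

Call $b\in\partial N$ *good* if it is the forward endpoint of a recurrent orbit of rank one.

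**Lemma 4.** *Let $b$ be good and $c\in\partial N\setminus\{b\}$.*

(a) *Any two rays ending at $b$ approach each other. In particular, at most one line joins $c$ to $b$.*

(b) *$\angle(b,c)=\pi$, and all geodesics to $b$ from some neighbourhood of $c$ in $\bar N$ meet a fixed compact set.*

(c) *If $c$ lies in the closure of $Z_b$ in $\bar N$, then some orbit runs from $c$ to $b$.*

*Proof.* Let $\gamma$ be the recurrent orbit, so that $h_k\gamma(t_k+\cdot)\to\gamma$.

(a) The distance to $\gamma$ along a ray ending at $b$ decreases to some $r\ge0$. Applying $h_k$ and passing to a limit gives a line at constant distance $r$ from $\gamma$. By (F2) and rank one, $r=0$.

(b) Pass to a subsequence with $h_kc\to c'$. By (F3), $\angle_{\gamma(t)}(b,c')=\angle(b,c)>0$ for all $t$. Since $\gamma$ has rank one, this angle is $\pi$. Thus $h_kc\to\gamma(-\infty)$, while $h_kb\to b$. Apply (F5) for one large $k$.

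(c) If $y_k\in Z_b$ and $y_k\to c$, then by (b) the forward orbits of the $y_k$ meet a compact set. A subsequence converges to the required orbit. ∎

**Proposition 5.** *No orbit has rank one.*

*Proof.* Suppose otherwise. Rank one is an open condition, and each $Z_b$ is nowhere dense. So we can choose nearby recurrent points $x_0,x_1$ on rank one orbits, with distinct forward endpoints $b_0,b_1$, such that
$$d(x_0,x_1)<\delta,\qquad \angle_{x_i}(b_0,b_1)\le\delta_1:=\min\{1,\delta/(2C_0)\}\quad(i=0,1).$$
On $Z_{b_0}$ we have $|X-V_{b_1}|(y)\le\angle_y(b_0,b_1)$. So (2) and continuity give:

($*$) A path in $Z_{b_0}$ that starts at $x_0$, and along which $\angle_y(b_0,b_1)\le\delta_1$, stays within $\delta/2$ of $Z_{b_1}$.

Intersect $Z_{b_0}$ with the horosphere through $x_0$ centred at $b_0$, and let $L$ be the component of $x_0$. It is a properly embedded $n$-manifold tangent to $E^s$.

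The manifold $L$ is noncompact. Otherwise Lemma 4(a) and Dini's theorem would give $\operatorname{diam}\varphi_tL\to0$. For large $t$, projection to $E^s$ in normal coordinates would then be a local diffeomorphism from the closed manifold $\varphi_tL$ to $\mathbb R^n$.

Let $a(y)$ be the backward endpoint of the orbit of $y\in L$. The map $a$ is continuous, and it is injective by Lemma 4(a). By Lemma 4(b), $a(y)\to b_0$ as $y$ leaves compact subsets of $L$. The set $a^{-1}(b_1)$ has at most one point and does not contain $x_0$. Hence the component $L'$ of $x_0$ in $L\setminus a^{-1}(b_1)$ is unbounded.

For $y\in L'$, Lemma 4(b) applied to $b_1$ shows that
$$\angle_{\varphi_{-t}y}(b_0,b_1)=\pi-\angle_{\varphi_{-t}y}(a(y),b_1)$$
decreases to $0$ as $t\to\infty$. By Dini's theorem, the convergence is uniform on any path $\eta$ in $L'$ from $x_0$ to $y$. For large $t$, follow the backward orbit of $x_0$ for time $t$, then $\varphi_{-t}\eta$, and then the backward orbit of $\varphi_{-t}y$. This path satisfies ($*$). Therefore $a(y)$ lies in the closure of $Z_{b_1}$.

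Letting $y\to\infty$ in $L'$ shows that $b_0$ lies in this closure too. By Lemma 4(c), some orbit runs from $b_0$ to $b_1$. By symmetry, some orbit runs from $b_1$ to $b_0$. By Lemma 4(a) they trace the same line, so $X=-X$ on it, a contradiction. ∎

## 5. Flats tangent to $X$

Let $P_x\subset D_x$ be the space of values at $x$ of perpendicular parallel Jacobi fields along the orbit. Let $U$ be the invariant set on which $\dim P_x$ is minimal. The minimum is positive by Proposition 5.

Write $v_\parallel$ for parallel transport along the orbit. For $x\in U$ and large $\tau$, the form
$$v\mapsto\int_{-\tau}^{\tau}|R(v_\parallel,X)X|^2dt \tag{3}$$
on $D_x$ has kernel $P_x$. By minimality, its kernel is $P_y$ for all $y$ near $x$. So $U$ is open and $P$ is smooth on $U$. On $U$ put
$$G=\mathbb RX\oplus P,\qquad H=G^\perp,\qquad \mathcal F=\ker(A|_G).$$

**Lemma 6.** (a) *For almost every $x\in U$, each nonzero $H$-valued Jacobi field $J$ along the orbit has $|J|+|J'|$ growing exponentially in at least one time direction.*

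(b) *Both $A$ and $d\varphi_t$ preserve $P$ and $H$. The bundle $P$ is symplectic, of rank $2j$ with $j\ge1$, and $\mathcal F\cap P$ is a smooth Lagrangian subbundle of it. Moreover*
$$d\varphi_tv=(v+tAv)_\parallel\qquad(v\in G). \tag{4}$$

(c) *$G$ is integrable.*

*Proof.* (a) The function $q=\langle J,J'\rangle$ is nondecreasing. Take a small relatively compact open set $O\subset U$, and $\tau$ as in (3). If $\varphi_tx\in\Gamma O$, then $q(t+\tau)-q(t-\tau)$ is a positive definite quadratic form in $J$, since its vanishing would put $J(t)$ in $P\cap H$. By compactness,
$$q(t+\tau)-q(t-\tau)\ge c\max|q(t\pm\tau)|$$
for some $c>0$. Almost every point of $O$ visits $\Gamma O$ with positive frequency in both time directions. For such a point, $q$ is somewhere nonzero. It grows exponentially forward if it is somewhere positive, and backward if it is somewhere negative.

(b) Apply Oseledets' theorem to $d\varphi_t|_D$. An adapted field with nonzero exponent decays in one time direction, so it is $H$-valued by (F1). The $H$-component of an adapted field with zero exponent is a Jacobi field of subexponential growth, so it vanishes by (a). Thus $d\varphi_t$ and $A$ preserve $P$ and $H$ almost everywhere, and hence everywhere on $U$.

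Formula (4) follows, because $R(\cdot,X)X$ vanishes on $G$. The splitting $D=P\oplus H$ is $\omega$-orthogonal, and $E^s$ splits accordingly. So $E^s\cap P$ is Lagrangian in $P$. By (4) it equals $\mathcal F\cap P$.

(c) The tensor $(Y,Y')\mapsto[Y,Y']^H$ on $G$ is flow invariant. By (4), the adapted field of any of its values is $O(1+t^2)$ at the times of return to a compact subset of $U/\Gamma$. By (a), the tensor vanishes. ∎

**Lemma 7.** *For each $x\in U$, the set $F_x=\exp_x\mathcal F_x$ is a $(j+1)$-dimensional flat, on which $X$ is tangent and constant.*

*Proof.* By continuity we may assume $h_k\varphi_{t_k}x\to x$ with $t_k\to\infty$. Let $P'$ be a complement of $\mathcal F_x\cap P_x$ in $P_x$. Choose a smooth map $c$ from a neighbourhood of $0\in P'$ into the $G$-leaf of $x$, with $c(0)=x$ and $dc_0$ the inclusion. Put
$$\psi_k(w,s)=h_k\varphi_{t_k+s}\,c(w/t_k).$$
By (4), $\psi_k^*g$ converges locally uniformly to the Euclidean metric $|A\,dw|^2+ds^2$ on $P'\times\mathbb R$. So a subsequence converges to a map $\psi$ that is 1-Lipschitz for this metric, with $\psi(0,0)=x$ and $\psi(w,s)=\varphi_s\psi(w,0)$.

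The function $\rho_k(t)=d(\varphi_tc(w/t_k),\varphi_tc(w'/t_k))$ is convex. For each fixed $\tau$ we have $t_k\rho_k(\tau)\to|(1+\tau A)(w-w')|$. Hence, for $\tau>0$,
$$\liminf_k\rho_k(t_k+s)\ge\frac{|(1+\tau A)(w-w')|-|w-w'|}{\tau}.$$
Letting $\tau\to\infty$ gives $d(\psi(w,s),\psi(w',s))=|A(w-w')|$ for all $s$.

The orbits $\psi(w,\cdot)$ are therefore parallel. In the product (F2), write $\psi(w,s)=(s+\ell(w),\psi_0(w))$. The Lipschitz bound for all pairs $s,s'$ forces $\ell$ to be constant. So $\psi$ is an isometric embedding. Its tangent space at $x$ lies in $G\cap\ker A$, and equals $\mathcal F_x$ by dimension. ∎

**Lemma 8.** *For $x\in U$ we have $F_x\subset U$. The flats through points of one $G$-leaf are parallel.*

*Proof.* A local orthonormal frame of $\mathcal F$ beginning with $X$ gives a smooth family of isometries $\iota_y:\mathbb R^{j+1}\to F_y$ with $\iota_y(0)=y$. Differentiating in a direction $w\in T_xN$ gives a field $Y_w$ along $F_x$ with $Y_w(x)=w$. It is Jacobi along every line and adapted along every orbit.

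Let $y\in F_x$. If $Y_w$ is bounded along the orbit of $y$, then by (F1) it is bounded along the orbit of $x$, so $w\in\mathcal F_x$. Comparing codimensions gives $\dim(E^s_y\cap E^u_y)\le j$.

Let $v$ be a perpendicular parallel Jacobi field along the orbit of $y$. For every adapted field $u$, the derivative $\langle v,u\rangle'=\omega(T^{-1}A^*v,u)$ is constant by (F1). So $T^{-1}A^*v$ is a bounded adapted field. If it vanishes, then $\langle v,u\rangle$ is constant for every $u$, and $T^{-1}v$ is a bounded adapted field. Thus
$$\dim P_y\le2\dim(E^s_y\cap E^u_y)\le2j.$$
So $y\in U$, and $F_y=F_x$.

Now let $w\in G_x$. Then $Y_w$ is tangent to $G$, and its component tangent to $F_x$ is a Euclidean Killing field. So $\omega(Y_w,v)=\langle\nabla_XY_w,v\rangle$ is constant on $F_x$ for each constant tangent field $v$. Since $\mathcal F\cap P$ is Lagrangian in $P$, the normal component of $Y_w$ at any given point has the form $Y_w^\perp=Tv$ with $v\in\mathcal F\cap P$. Extending $v$ as a constant field,
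$$|Y_w^\perp|^2=\omega(v,Y_w)=\omega_x(v,w)\le C|Y_w^\perp||w|.$$
So $|Y_w^\perp|\le C|w|$ on all of $F_x$. Integrating along paths in the leaf shows that its flats are at finite Hausdorff distance from one another. ∎

Write $F=F_x$, and let $K=F\times\Lambda$ be its parallel set, with $x\in\Lambda$. It contains the $G$-leaf of $x$. By (F2) it lies in $E=\exp_xG_x$, which has the same dimension as the leaf. So $K$ is a neighbourhood of $x$ in $E$, and
$$\Lambda\subset\Sigma:=\exp_x(G_x\cap\mathcal F_x^\perp)\cong\mathbb R^j .$$
In particular, the $G$-leaves are totally geodesic. For $z\in\Lambda$ near $x$,
$$X(p,z)=\mathbf e(z),\qquad \mathbf e(z)\in S^j\subset T_xF . \tag{5}$$
Hence $A(P)\subset\mathcal F\cap P$, with equality by dimension.

Let $\hat U\to U/\Gamma$ be the bundle of orthonormal frames $(X,v_1,\dots,v_j,u_1,\dots,u_j)$ of $G$ with $v_i\in\mathcal F$. A frame identifies its flat with $\mathbb R^{j+1}$. Parallel transport along flats thus defines a smooth action of $\mathbb R^{j+1}$ on $\hat U$.

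**Lemma 9.** *This action preserves the finite measure given by $\mu$ and Haar measure on the fibres.*

*Proof.* Trivialise $\hat U$ locally by a frame that is parallel along the flats. It then suffices to show that $\mathcal L_v\mu=0$ for each local section $v$ of $\mathcal F$ that is constant along the flats.

Let $\Omega$ be the $(n-j)$-th power of $\omega|_H$, extended by zero on $G$. Then $\mu$ is a constant multiple of $\alpha\wedge\omega^j\wedge\Omega$. By (5), $v$ preserves the restriction of $\alpha\wedge\omega^j$ to each leaf.

Since $G$ is integrable, $\mathcal L_Y\Omega=\kappa(Y)\Omega$ for sections $Y$ of $G$, where $\kappa$ is a flow invariant section of $G^*$ with $\kappa(X)=0$. For $u\in P_x$, (4) and $A^2u=0$ give
$$\kappa(u)=\kappa(u_\parallel(t))+t\,\kappa(Au).$$
By recurrence, $\kappa(Au)=0$. So $\kappa$ vanishes on $\mathcal F$, and $\mathcal L_v\Omega=0$. ∎

For $w\in H_x$, let $J_w$ be the $H$-component of $Y_w$. It is the linearised holonomy of the totally geodesic foliation $G$. So it is Jacobi along each line of $F$, and it solves
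$$\nabla_YJ=(\nabla_JY)^H \tag{6}$$
in leaf directions $Y$. Along orbits it is adapted. We regard $F$ as a vector space with origin $x$.

**Lemma 10.** *Almost every frame $\hat x$, with base point $x$, has the following properties.*

(a) *The space $\{J_w:w\in H_x\}$ has a basis $(J_i)$, with nonzero linear functionals $\chi_i$ on $F$, such that $|J_i(te)|\to0$ as $t\to+\infty$ whenever $\chi_i(e)<0$.*

(b) *For almost every $e\in S^j$, the closure of $\mathbb Re\cdot\hat x$ contains $\mathbb R^{j+1}\cdot\hat x$.*

*Proof.* We apply two theorems to the ergodic components of the measure.

(a) Equation (6) defines a linear cocycle on $H$ over the action. Use the norm $\|J\|^2=|J|^2+|\nabla^FJ|^2$, where $\nabla^F$ is the derivative along the flat. For constant fields $a,b$ on $F$,
$$\nabla_a\nabla_aJ=-R(J,a)a,\qquad [\nabla_a,\nabla_b]J=R(a,b)J.$$
So $\log\|J\|$ is uniformly Lipschitz on $F$.

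The higher rank Oseledets theorem [7, Theorem 2.4] applies to bounded cocycles over $\mathbb Z^{j+1}$. It gives a basis $(J_i)$ and linear functionals $\chi_i$ with $\log\|J_i\|(p)=\chi_i(p)+o(|p|)$ on the lattice. By the Lipschitz bound, this holds on all of $F$. Lemma 6(a) gives $\chi_i(X)\ne0$.

(b) By Pugh and Shub [13], almost every element of an ergodic $\mathbb R^{j+1}$-action acts ergodically. So for almost every $e$, almost every $\mathbb Re$-orbit is dense in the support of the ergodic component. That support is invariant under the whole action. Now apply Fubini's theorem. ∎

## 6. The field rotates forever

Fix a frame $\hat x$ as in Lemma 10, and keep the notation $F,K,\Lambda,E,\Sigma$.

**Lemma 11.** *For almost every $e\in S^j$, the parallel set $\Pi_e$ of the line $\mathbb Re\subset F$ equals $K$.*

*Proof.* Clearly $K\subset\Pi_e$. Consider only those $e$ with $\chi_i(e)\ne0$ for all $i$. Each $J_i$ then decays along $\mathbb Re$ in one direction. By (F1), every parallel Jacobi field along this line is orthogonal to $H_x$ at $x$. So $\Pi_e\subset E$.

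The convex set $\Pi_e$ contains a neighbourhood of $x$ in $E$. Contracting this neighbourhood geodesically towards any point of $\Pi_e$ gives open subsets of $E$, by invariance of domain. So $\Pi_e$ is the closure of its interior in $E$. Thus if $\Pi_e\ne K$, then $\Pi_e$ contains a point of a fixed countable dense subset of $E\setminus K$.

It remains to show that, for $y\notin K$, the directions $e$ with $y\in\Pi_e$ lie in a proper subspace. Suppose they contain a basis $(e_i)$. The closed convex set $\bigcap_i\Pi_{e_i}$ contains $F$ and $y$, and for each $i$ it is a union of lines parallel to $\mathbb Re_i$. So all the $e_i$ belong to its Euclidean factor [6, Theorem II.6.15]. Then $y$ lies on a flat parallel to $F$, a contradiction. ∎

**Proposition 12.** *We have $j=1$. The set $K=E$ is a flat $\mathbb R^2\times\mathbb R$ on which $X=(\cos\theta(z),\sin\theta(z),0)$, with $|\theta'|\ge1/C_1$.*

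*Proof.* Let $\Lambda_0$ be the set of $z\in\Lambda$ such that $X$ is a constant tangent field $\mathbf e(z)$ on $F\times\{z\}$. It is nonempty and closed in $\Sigma$. We show that it is open.

Let $z_0\in\Lambda_0$. Take $e$ near $\mathbf e(z_0)$ satisfying Lemmas 10(b) and 11. Apply Lemma 3 to a line with direction $e$ in $F\times\{z_0\}$. The resulting orbit lies in $\Pi_e=K$, so it has the form $t\mapsto(p+te,z)$, with
$$d(z,z_0)\le C_1|e-\mathbf e(z_0)|. \tag{7}$$

Write $z=\exp_x\sum z_iu_i$. For $p'\in F$, the equation $X(p',z)=e$ is a closed condition on the frame $p'\cdot\hat x$. It says that $X$ at $\exp\sum z_iu_i$ is the radial parallel translate of the vector with coordinates $e$. This condition holds on $(p+\mathbb Re)\cdot\hat x$. By Lemma 10(b) and commutativity, it holds on the whole orbit of $\hat x$. Thus $z\in\Lambda_0$ and $\mathbf e(z)=e$. Taking limits, *every* $e$ near $\mathbf e(z_0)$ equals $\mathbf e(z)$ for some $z\in\Lambda_0$ satisfying (7).

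Extend $\mathbf e$ smoothly to a neighbourhood of $z_0$ in $\Sigma$ by transporting $X(z)$ radially to $x$, projecting to $T_xF$ and normalising. By (7), the differential of this extension at $z_0$ is onto. Since $\dim\Sigma=j$, it is invertible, with inverse of norm at most $C_1$. The extension is therefore a local diffeomorphism at $z_0$. The unique nearby preimage of each nearby $e$ lies in $\Lambda_0$, so $\Lambda_0$ is open.

Hence $\Lambda_0=\Lambda=\Sigma$. The local diffeomorphism $\mathbf e:\Sigma\to S^j$ satisfies $|d\mathbf e(u)|\ge|u|/C_1$, and $\Sigma$ is complete. So $\mathbf e$ is a covering map. As $\Sigma\cong\mathbb R^j$, this forces $j=1$, and $\Sigma$ is a geodesic line. ∎

## 7. Proof of Theorem A

If $n=1$, then $K=N$, and Proposition 12 is the theorem. Suppose $n\ge2$, so that $H\ne0$.

Proposition 12 applies at almost every point of $U$. By continuity, for every $y\in U$ the set $K_y=\exp_yG_y$ is a three-dimensional flat to which $X$ is tangent.

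Return to the fixed point $x$, taken as the origin of $K=F\times\mathbb R$. Differentiate the family $K_y$ in a direction $w\in H_x$ and take the component normal to $K$. This extends $J_w$ to all of $K$. Let $\mathcal J\cong H_x$ be the space of these extensions. Each $J\in\mathcal J$ is Jacobi along every line of $K$ and satisfies (6) near $x$. Since each $K_y$ is flow invariant, $J$ is invariant under $d\varphi_t$ modulo $TK$.

By Lemma 10(a) and (F1),
$$|J_i|\text{ is nonincreasing along every line of }K\text{ whose direction }e'\in F\text{ has }\chi_i(e')\le0. \tag{8}$$
Choose a unit vector $e\in F$ with $\chi_1(e)=0$, and put
$$\mathcal W=\{J\in\mathcal J:\nabla_eJ=0\text{ on }K\}.$$

**Step 1. At each $y\in K$ with $X(y)=e$, some nonzero $J\in\mathcal W$ vanishes.**

Since $|\theta'|\ge 1/C_1$, the form $\omega$ is uniformly nondegenerate on $TK\cap D$. Let $H'$ be the $\omega$-complement of $TK\cap D$ in $D$, along the orbit of $y$. It is flow invariant and symplectic. The projection onto $H'$ along $TK$ is bounded, and it sends each $J_i$ to an adapted field $\hat J_i$.

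By (8), each $\hat J_i(y)$ lies in $E^s$ or in $E^u$, and $\hat J_1(y)$ lies in both. Lemma 1 gives $\omega(\hat J_1,\hat J_i)=0$ for all $i$. So the $\hat J_i(y)$ are not a basis of $H'_y$, and some nonzero $J\in\mathcal J$ vanishes at $y$.

This $J$ vanishes along the orbit of $y$, which is a line with direction $e$. By (F1), $J$ is parallel along all lines with that direction. So $J\in\mathcal W$.

**Step 2. On the $z$-axis, $\beta_z(J,\tilde J)=\langle\nabla_{\partial_z}J,\tilde J\rangle$ is symmetric on $\mathcal W$.**

Fix $J,\tilde J\in\mathcal W$, and consider the 1-form
$$W(a)=\langle\nabla_aJ,\tilde J\rangle-\langle J,\nabla_a\tilde J\rangle$$
on $K$. By the Jacobi equation, $W(a)$ is constant along lines with direction $a$. So $W$ is dual to a Killing field. Its restriction to the plane $F$ has $W(e)\equiv0$, so this restriction is constant.

Along the orbit of $x$, let $B$ be the value on $(J,\tilde J)$ of the flow invariant tensor $\Lambda^2H\to G$, $(w,\tilde w)\mapsto[w,\tilde w]^G$. Since $J$ and $\tilde J$ are adapted, so is $B$. By (6), $\langle B,Y\rangle=-W(Y)$ for $Y$ tangent to $F$, and also for $Y=\partial_z$ at $x$.

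Let $v=(-\sin\theta(0),\cos\theta(0),0)$. Along $F$ we have $A\partial_z=\theta'(0)v$ and $A|_{TF}=0$. As $W(v)$ is constant on $F$,
$$0=\tfrac d{dt}\langle B,v\rangle=\langle AB,v\rangle=\theta'(0)\langle B,\partial_z\rangle .$$
Thus $W(\partial_z)$ vanishes at $x$, and hence on the whole $z$-axis.

**Step 3. Counting zeros.**

As in (1), $\partial_z\beta_z(J,J)\ge|\nabla_{\partial_z}J|^2$. So the positive index of $\beta_z$ is nondecreasing in $z$.

Suppose a nonzero $J\in\mathcal W$ vanishes at $(0,z_0)$. By symmetry, $J$ lies in the null space of $\beta_{z_0}$. Also $\nabla_{\partial_z}J\ne0$ there, because $J(x)\ne0$. Take a maximal subspace on which $\beta_{z_0}$ is positive definite. For $z>z_0$, the form $\beta_z$ is positive definite on the sum of this subspace and $\mathbb RJ$. So the positive index strictly increases at $z_0$, which can happen at most $\dim\mathcal W$ times.

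But $|\theta'|\ge1/C_1$, so $X(0,z)=e$ for infinitely many $z$. This contradicts Step 1. Hence $n=1$. ∎

## 8. Proof of Theorem B

On $\mathbb C^n\times\mathbb R$, let $\alpha=dt+\langle Iz,dz\rangle$, where $I$ is multiplication by $i$. Then $X=\partial_t$ and $d\alpha=2\langle I\cdot,\cdot\rangle$. Let $S$ be complex conjugation. Then $S^2=1$, $SI=-IS$, and $e^{3tS}$ is symplectic.

Let $h_k$ be the Kähler metric of constant holomorphic sectional curvature $-k\le0$. In $U(n)$-equivariant Darboux coordinates near $0$, it has the form $|B_k(z)\,dz|^2$, where $B_k$ is symplectic, $B_k=1+O(|z|^2)$ and $B_0=1$. The metrics
$$g_k=\alpha^2+|B_k(z)e^{3tS}dz|^2$$
are associated to $\alpha$.

For $g_0$, lift the columns of $e^{-3tS}$ to an orthonormal frame of $\ker\alpha$. In this frame $A=3S+I$, and the connection matrix in the direction $X$ is $I$. So $A^2=8$ and $\nabla_XA=[I,A]=6IS$. The Riccati equation gives
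$$R(\cdot,X)X=-8-6IS\le-2\quad\text{on }\ker\alpha,$$
since $IS$ is symmetric and orthogonal. Thus all planes containing $X$ have negative curvature for $g_0$.

At the origin, $g_k-g_0$ vanishes to first order and has the same second derivatives as $h_k-h_0$. So the curvature tensors there satisfy
$$R_{g_k}=R_{g_0}+k\,\pi^*R_{h_1},$$
where $\pi$ is the projection to $\mathbb C^n$. The last term is negative on every plane not containing $X$, and zero on the others. By compactness of the Grassmannian, for large $k$ all sectional curvatures of $g_k$ are negative at the origin, and hence near it. ∎
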